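\documentclass[doublecol]{epl2}
\usepackage{mathtools}
\usepackage{MnSymbol}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\bfm}{{\bf m}}

\title{Dimension-dependent limits on localized kinetic perturbations of homogeneous driven diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Localized kinetic perturbations}
\institute{}

\abstract{
We study how strongly a homogeneous driven diffusion can respond when its mobility is changed inside a region of arbitrary shape.
We prove that the known variance bounds can be tightened for such perturbations at every nonzero force $\F$ and in every dimension $D$, and we find the exact large-force behavior of the optimal constant: it falls short of one by $(64/\F^2)(\F/16)^{2^{1-D}}$.
We also settle a bound conjectured by Gao, Chun and Horowitz.
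It is true on a ring and false in every higher dimension.}

\begin{document}
\maketitle

\section{Introduction}
Slowing a system down in one part of its configuration space, with all energies left alone, does nothing to an equilibrium distribution.
In a driven steady state it makes probability pile up there.
This kinetic response equals the amount by which the Fluctuation-Dissipation Theorem (FDT)~\cite{Kubo,Marconi} fails~\cite{Owen2020,Gao2022}, so one would like to know how large a given thermodynamic force can make it.

Answers are available for Markov jump processes~\cite{Owen2020,Martins2023,Aslyamov2024} and for diffusions on a ring~\cite{Gao2022}.
In higher dimensions the closest work is that of Gao, Chun and Horowitz~\cite{Gao2024}, who treated uniformly driven diffusions in a flat landscape.
They proved two variance bounds, both saturated by sine waves.
For a localized perturbation, which acts uniformly inside a region and not at all outside it, they conjectured from numerical sampling that no system can outperform a half-perturbed ring.
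Here we show that the limit on localized perturbations in fact depends on the dimension.
We obtain its exact large-force form for every $D$, tighten both variance bounds at every force, and give explicit regions that outperform the ring.

Other recent constraints on response involve different quantities.
Fluctuation-response relations and response uncertainty relations use the entropy production and the fluctuations of time-integrated observables, both for jump processes~\cite{Ptaszynski2024,Aslyamov2025,Kwon2025} and for Langevin dynamics~\cite{Chun2026,VanVu2026}.
Violations of the FDT in jump processes have been bounded through the entropy production and a spectral gap~\cite{Gu2026}, and sensitivity has been tied to the size and topology of the state space~\cite{Owen2023,Fancher2026}.
The limits below involve only the force, the dimension and static variances.
As far as we know, the bounds of Ref.~\cite{Gao2024} have remained the best of this kind for $D\ge2$.

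\section{Setup}
A particle diffuses on the $D$-dimensional torus $\Omega=[0,1]^D$ under a uniform force ${\bf f}$, in units where $k_BT$ and the period are one.
Its density obeys
\begin{equation}\label{eq:FPE}
\partial_tp=-\nabla\cdot\hat\mu\cdot({\bf f}p-\nabla p)\equiv{\mathcal L}p,
\end{equation}
with a constant, symmetric, positive-definite mobility $\hat\mu$.
As in Ref.~\cite{Gao2024}, we take $\hat\mu$ to be diagonal, with entries $\mu_j$, unless we say otherwise.
The steady state is uniform.
We write $\langle Q\rangle=\int_\Omega Q\,d{\bf x}$ for averages and $\llangle Q^2\rrangle$ for variances.

To each wave vector $\bfm\in{\bf Z}^D\setminus\{{\bf 0}\}$ we attach a ratio of drift to diffusion, and we measure the driving by the largest one:
\begin{equation}\label{eq:Y}
Y_\bfm=\frac{|\bfm\cdot\hat\mu\cdot{\bf f}|}{\bfm\cdot\hat\mu\cdot\bfm},\qquad
\F=\max_{\bfm\ne{\bf 0}}Y_\bfm .
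\end{equation}
For diagonal mobility $|m_j|\le m_j^2$ gives $\F=\max_j|f_j|$, the force used in Ref.~\cite{Gao2024}.
We assume $\F>0$ throughout.

\section{Linear response}
A kinetic perturbation with profile $V({\bf x})$ replaces $\hat\mu$ by $(1+\lambda V)\hat\mu$.
We denote by $R_\mu$ the derivative of the steady-state average of $Q$ at $\lambda=0$.
The first-order change in the density solves ${\mathcal L}\,\delta p=\nabla\cdot(V\hat\mu\cdot{\bf f})$, in the weak sense if $V$ has jumps.
Expanding in the modes $e^{2\pi i\bfm\cdot{\bf x}}$ gives~\cite{Gao2024}
\begin{align}\label{eq:R}
R_\mu&=-\sum_{\bfm\ne{\bf 0}}\chi_\bfm V_\bfm Q_{-\bfm},\\
\chi_\bfm&=\frac{\bfm\cdot\hat\mu\cdot{\bf f}}{\bfm\cdot\hat\mu\cdot{\bf f}-2\pi i\,\bfm\cdot\hat\mu\cdot\bfm}.
\end{align}
These coefficients satisfy ${\rm Re}\,\chi_\bfm=|\chi_\bfm|^2=\rho(Y_\bfm)$, with the increasing function
\begin{equation}
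\rho(Y)=\frac{Y^2}{Y^2+4\pi^2}.
\end{equation}

Two quadratic forms will carry the analysis:
\begin{align}
\cR[V]&=\sum_{\bfm\ne{\bf 0}}\rho(Y_\bfm)|V_\bfm|^2,\\
\cE[V]&=\llangle V^2\rrangle-\cR[V].
\end{align}
When $Q=V$, the first is $|R_\mu|$.
The second is then the response to the potential $-\lambda V$, which the FDT would equate with $\llangle V^2\rrangle$.
For a general observable, the Cauchy-Schwarz inequality applied to \eqref{eq:R} gives
\begin{equation}\label{eq:CS}
|R_\mu|^2\le\llangle Q^2\rrangle\,\cR[V],
\end{equation}
with equality for $Q_\bfm=\chi_\bfm V_\bfm$.

Since $Y_\bfm\le\F$, one recovers the two bounds proved in Ref.~\cite{Gao2024},
\begin{align}
|R_\mu|&\le\sqrt{\rho(\F)\llangle Q^2\rrangle\llangle V^2\rrangle},\label{eq:old1}\\
|R_\mu|&\le\rho(\F)\llangle V^2\rrangle\qquad(Q=V).\label{eq:old2}
\end{align}
The conjecture made there concerns $Q=V=\delta_\cS$, the indicator function of a region $\cS$.
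It reads
\begin{equation}\label{eq:conj}
\frac{|R_\mu|}{\llangle\delta_\cS^2\rrangle}\overset{?}{\le}C_{\rm ring}(\F)\equiv1-\frac4\F\tanh\frac\F4 .
\end{equation}

\section{Bounds on localized kinetic response}
A region of volume $s\in(0,1)$ has $\llangle\delta_\cS^2\rrangle=s(1-s)$.
We define
\begin{equation}\label{eq:CD}
C_D(\F)=\sup\frac{\cR[\delta_\cS]}{s(1-s)},
\end{equation}
where the supremum runs over all measurable regions, all diagonal mobilities, and all forces of strength $\F$.
Adding a coordinate on which nothing depends shows that $C_{D+1}\ge C_D$.

By \eqref{eq:CS} and its equality case, this one number is the optimal constant in both variance bounds.
For $V=\delta_\cS$,
\begin{align}
|R_\mu|&\le\sqrt{C_D(\F)\llangle Q^2\rrangle\llangle V^2\rrangle}\quad(\text{any }Q),\label{eq:new1}\\
|R_\mu|&\le C_D(\F)\llangle V^2\rrangle\qquad(Q=V),\label{eq:new2}
\end{align}
and neither constant can be lowered.
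Both inequalities extend to graded profiles $0\le V\le1$ if $\llangle V^2\rrangle$ is replaced by $\langle V\rangle(1-\langle V\rangle)$.
To see this, fill each cell of a grid to the fraction given by the cell average of $V$.
The resulting regions have volume $\langle V\rangle$, their Fourier coefficients converge to $V_\bfm$ as the grid is refined, and Fatou's lemma applies to $\cR$.

Our first main result is the exact behavior of this constant far from equilibrium.
For every $D\ge1$, as $\F\to\infty$,
\begin{equation}\label{eq:main}
1-C_D(\F)=\frac{64}{\F^2}\left(\frac{\F}{16}\right)^{2^{1-D}}[1+o(1)].
\end{equation}
In one, two and three dimensions the right side is
\begin{equation}
4\F^{-1},\qquad16\,\F^{-3/2},\qquad32\,\F^{-7/4}.
\end{equation}
By comparison, \eqref{eq:old2} guarantees only $4\pi^2\F^{-2}$, while the conjecture predicts $4\F^{-1}$.
Thus for $D\ge2$ neither has the correct exponent.
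Physically, $1-C_D$ is the smallest fraction of the FDT prediction that can survive when we lower the energy of a region and measure its occupation.
Equation~\eqref{eq:main} is unchanged if the supremum in \eqref{eq:CD} also runs over nondiagonal mobilities, with $\F$ defined by \eqref{eq:Y}.

Our second main result holds at every force:
\begin{align}
C_D(\F)&\le\rho(\F)-\left(1-\frac8{\pi^2}\right)^{D}\Delta_D(\F),\label{eq:upper}\\
C_D(\F)&\ge\rho(\F)\left[1-2\left(\frac{2\sqrt2}{\pi}\right)^{D-1}\right],\label{eq:lower}
\end{align}
where $\Delta_D(\F)=\rho(\F)-\rho\big(\frac{D+1}{D+3}\F\big)>0$.
According to \eqref{eq:upper}, the bounds \eqref{eq:new1} and \eqref{eq:new2} are strictly tighter than \eqref{eq:old1} and \eqref{eq:old2} in every finite dimension.
According to \eqref{eq:lower}, the gap closes exponentially in $D$.
So no dimension-independent bound for localized perturbations can improve on $\rho(\F)$.

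Our third main result locates where the conjecture \eqref{eq:conj} holds and where it fails.
For $D\ge2$, label the coordinates so that $\mu_1$ is the smallest mobility, and let
\begin{equation}\label{eq:r}
r=(\mu_2+\dots+\mu_D)/\mu_1\ge1 .
\end{equation}
\begin{enumerate}
\item[(a)] The conjecture is true for $D=1$, so that $C_1=C_{\rm ring}$. It is also true in any dimension when the force points along a coordinate axis.
\item[(b)] If $r>1$, there are a force direction and a zigzag stripe for which it fails at all sufficiently large $\F$.
\item[(c)] If $r\ge120$, then at every $\F>0$ it fails for a suitable force direction and a slightly wavy stripe. Hence $C_D(\F)>C_{\rm ring}(\F)$ for all $D\ge2$ and all $\F>0$.
\end{enumerate}
Case (b) covers every diagonal mobility in $D\ge2$ except the isotropic one in $D=2$.
For instance, with isotropic mobility in three dimensions the zigzag gives $1-|R_\mu|/\llangle\delta_\cS^2\rrangle\simeq(8\sqrt2/3)/\F$, below the conjectured minimum $4/\F$.

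\section{Discussion}
The dimension enters because fast coordinates can soften the edge of a region.
On a ring, an indicator function has to jump, and the jumps contribute about $1/\F$ to $\cE$.
Now add a much faster coordinate.
The slow one sees only the fraction of each fast ring that lies in $\cS$, and this fraction can rise gradually from zero to one.
A ramp of width $h$ contributes about $1/(h\F^2)$.
The jumps are still there, but only on the fast rings that cross the ramp, so they contribute about $h/\F$.
Balancing the two gives $\F^{-3/2}$, and each further coordinate allows one more such step.
The derivation below shows that, to leading order, nothing does better.

It also shows that approaching \eqref{eq:main} requires every ratio of successive mobilities to diverge with $\F$.
This can come from geometry, since an isotropic particle in a periodic box with sides $L_j$ obeys \eqref{eq:FPE} with $\mu_j\propto L_j^{-2}$.
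Nested time scales likewise underlie the most sensitive jump processes~\cite{Owen2023,Fancher2026}, where they make the optima hard to find by random sampling.

Several questions remain.
For $D\ge2$ we have bounded $C_D$ at finite force but have not evaluated it.
We do not know whether \eqref{eq:conj} holds for isotropic mobility in two dimensions with an oblique force.
Finally, all of our results assume a flat landscape.

\section{Derivation of the ring bound}
For a function $g$ on the unit circle with Fourier coefficients $g_k$, define
\begin{align}
e_\F[g]&=\sum_{k\ne0}\big[1-\rho(\F/|k|)\big]|g_k|^2\nonumber\\
&=\min_u\int_0^1\left[(g-u)^2+(u'/\F)^2\right]dx.\label{eq:e}
\end{align}
The minimum is over periodic $u$ with square-integrable derivative, and the equality follows by minimizing mode by mode.
In one dimension $\cE=e_\F$.

If $g$ is the indicator of a set $A$ of length $\theta$, then $e_\F[g]=\theta-\int_A\int_AG(x-y)\,dx\,dy$, where for $|x|\le1/2$
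\begin{equation}
G(x)=\sum_k\frac{\F^2e^{2\pi ikx}}{\F^2+4\pi^2k^2}=\frac{\F\cosh[\F(\frac12-|x|)]}{2\sinh(\F/2)} .
\end{equation}
The rearrangement inequality on the circle~\cite{Baernstein} states that, for a kernel that decreases with distance, this double integral is largest at fixed $\theta$ when $A$ is an arc.
Integrating over an arc, we find $e_\F[g]\ge e_{\rm arc}(\theta)$ with
\begin{align}
e_{\rm arc}(\theta)&=\frac{2\sinh(\F\theta/2)\sinh[\F(1-\theta)/2]}{\F\sinh(\F/2)}\nonumber\\
&=\frac{(1-e^{-\F\theta})(1-e^{-\F(1-\theta)})}{\F(1-e^{-\F})}\le\frac1\F .\label{eq:arc}
\end{align}
The function $\ln(\sinh x/x)$ is convex, since its second derivative is $x^{-2}-\sinh^{-2}x>0$.
Therefore $e_{\rm arc}(\theta)/[\theta(1-\theta)]$ is smallest at $\theta=1/2$, where it equals $(4/\F)\tanh(\F/4)$.
This proves $C_1=C_{\rm ring}$.

Next let the force point along $x_D$.
Then $Y_\bfm=0$ if $m_D=0$, and $Y_\bfm\le\F/|m_D|$ otherwise.
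Let $\theta(x_1,\dots,x_{D-1})$ be the length of the slice of $\cS$ along $x_D$.
Applying the ring bound to each slice gives $\cR[\delta_\cS]\le C_{\rm ring}\langle\theta(1-\theta)\rangle\le C_{\rm ring}\,s(1-s)$, which completes (a).

\section{Separated mobility scales}
Let $\ell(\bfm)$ be the last nonzero entry of $\bfm$.
If we choose ${\bf f}=\F(1,\dots,1)$ and $\mu_j=\epsilon^{D-j}$, then $Y_\bfm\to\F/|\ell(\bfm)|$ as $\epsilon\to0$.
By dominated convergence, $\cE[V]$ tends for each fixed $V$ to
\begin{equation}
\cH_\F[V]=\sum_{\bfm\ne{\bf 0}}\big[1-\rho(\F/|\ell(\bfm)|)\big]|V_\bfm|^2 .
\end{equation}
Consequently, every region satisfies
\begin{equation}\label{eq:trial}
1-C_D(\F)\le\frac{\cH_\F[\delta_\cS]}{s(1-s)}.
\end{equation}

Let $M_j(x_1,\dots,x_j)$ be the average of $\delta_\cS$ over $x_{j+1},\dots,x_D$, so that $M_0=s$ and $M_D=\delta_\cS$.
Write $g_j$ for $M_j$ regarded as a function of $x_j$ alone.
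It takes values in $[0,1]$ and has mean $M_{j-1}$.
The modes whose last nonzero entry is in position $j$ make up $M_j-M_{j-1}$, so Parseval's identity gives
\begin{equation}\label{eq:H}
\cH_\F[\delta_\cS]=\sum_{j=1}^D\langle e_\F[g_j]\rangle .
\end{equation}
Conversely, we can build a region by starting from $M_0=s$ and choosing each $g_j$ with the required mean, the last one being an indicator.

The sequence $M_j$ is a martingale.
Separating scales to turn a Fourier multiplier into an operation on martingale increments is an idea from harmonic analysis, due to Bourgain~\cite{Bourgain,Geiss}.

\section{Derivation of the large-force law}
Define $\omega_1=1/\F$ and $\omega_{n+1}=4\sqrt{\omega_n}/\F$, whose solution is
\begin{equation}
\omega_n=\frac{16}{\F^2}\left(\frac\F{16}\right)^{2^{1-n}} .
\end{equation}
Equation~\eqref{eq:main} is the statement that $(1-C_D)/4\omega_D\to1$.
We first construct a region that reaches this value.
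We then bound $\cH_\F$ from below, and finally pass from $\cH_\F$ to an arbitrary mobility.

\emph{Step 1: a nested region.}
Set $M_0=1/2$.
For $j<D$, put $n=D-j$ and $h=1/(\F\sqrt{\omega_n})$.
On $|x|\le1/2$ choose the trapezoid
\begin{equation}
g_j(x)=\min\{1,\max\{0,a-|x|/h\}\},
\end{equation}
with $a\in[0,1+1/(2h)]$ fixed by requiring the mean to be $M_{j-1}$.
Let $g_D$ be the indicator of the arc $|x|<M_{D-1}/2$.

Let $I_j$ equal one where $0<M_j<1$ and zero elsewhere.
By \eqref{eq:arc}, $e_\F[g_D]\le\omega_1I_{D-1}$.
For $j<D$, the ramps of $g_j$ have slope $\pm1/h$ and total length at most $2hI_{j-1}$.
Taking $u=g_j$ in \eqref{eq:e}, we get
\begin{align}
e_\F[g_j]+\omega_n\!\int I_j\,dx_j&\le2h\left(\frac1{h^2\F^2}+\omega_n\right)I_{j-1}\nonumber\\
&=\omega_{n+1}I_{j-1}.
\end{align}
Averaging and adding these inequalities gives $\cH_\F\le\omega_D$.
By \eqref{eq:trial}, $1-C_D\le4\omega_D$ at every force.

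\emph{Step 2: an inequality for one coordinate.}
Let
\begin{equation}
W_{w,\kappa}(\theta)=\min\{w,\kappa\,\theta(1-\theta)\},
\end{equation}
and suppose that
\begin{equation}\label{eq:cond}
0<\eta<\tfrac12,\qquad0<w\le\tfrac14\min\{\kappa\eta,\eta^2\}.
\end{equation}
We claim that every $g$ with values in $[0,1]$ and mean $\theta$ obeys
\begin{equation}\label{eq:step}
e_\F[g]+\int_0^1W_{w,\kappa}(g)\,dx\ge W_{w',\kappa'}(\theta),
\end{equation}
where $w'=4(1-2\eta)\sqrt w/\F$ and $\kappa'=w$.

Let $u$ be the minimizer in \eqref{eq:e}, which is continuous.
The left side of \eqref{eq:step} is the integral of $P+(u'/\F)^2$, where $P=(g-u)^2+W_{w,\kappa}(g)$.
There are three cases.

Suppose $u\le1-\eta$ everywhere.
Where $g\le1-\eta/2$, we have $W_{w,\kappa}(g)\ge\min\{w,\kappa\eta g/2\}\ge wg$.
Elsewhere, $(g-u)^2\ge\eta^2/4\ge wg$.
Thus $\int P\,dx\ge w\theta\ge\kappa'\theta(1-\theta)$.

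Suppose $u\ge\eta$ everywhere.
The same argument applied to $1-g$ and $1-u$ gives $\int P\,dx\ge w(1-\theta)\ge\kappa'\theta(1-\theta)$.

In the remaining case $u$ crosses the interval $[\eta,1-\eta]$ at least twice, because it is periodic.
While $u$ is in this interval, $P\ge w$.
Indeed, either $|g-u|\ge\eta/2$, or else $g\in[\eta/2,1-\eta/2]$ and $\kappa g(1-g)\ge\kappa\eta/4\ge w$.
As in the Modica-Mortola estimate of an interface energy~\cite{Modica}, we now use $w+(u'/\F)^2\ge2\sqrt w\,|u'|/\F$.
The two crossings contribute at least $w'$, which proves \eqref{eq:step}.

We also need a cruder version.
For $0<\kappa\le1/4$, choose $\eta=1/4$ and $w=\kappa/16$.
Since $4\theta(1-\theta)\le1$, \eqref{eq:step} implies
\begin{equation}\label{eq:crude}
e_\F[g]+\kappa\int_0^1g(1-g)\,dx\ge\Phi_\F(\kappa)\,\theta(1-\theta),
\end{equation}
with $\Phi_\F(\kappa)=\min\{2\sqrt\kappa/\F,\kappa/16\}$.

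\emph{Step 3: iteration.}
Fix $\eta$.
For $\theta\le1/2$, \eqref{eq:arc} and the concavity of $1-e^{-x}$ give
\begin{equation}
e_{\rm arc}(\theta)\ge(1-e^{-\F/2})(1-e^{-\sqrt\F})\min\left\{\frac1\F,\frac\theta{\sqrt\F}\right\}.
\end{equation}
Also $e_{\rm arc}(1-\theta)=e_{\rm arc}(\theta)$.
For large $\F$ we therefore have $e_\F[g_D]\ge W_{w_1,\kappa_1}(M_{D-1})$, with $w_1=(1-2\eta)/\F$ and $\kappa_1=(1-2\eta)/\sqrt\F$.

Define $w_{n+1}=4(1-2\eta)\sqrt{w_n}/\F$ and $\kappa_{n+1}=w_n$.
By induction, $(1-2\eta)^2\omega_n\le w_n\le\omega_n$.
Hence $w_n\to0$ and $w_n/\kappa_n\to0$ as $\F\to\infty$, so \eqref{eq:cond} eventually holds for all $n\le D$.
Applying \eqref{eq:step} to $g_{D-1},\dots,g_1$ in turn, we obtain $\cH_\F\ge W_{w_D,\kappa_D}(s)$ from \eqref{eq:H}.
Once $\kappa_D\ge4w_D$, this gives
\begin{equation}\label{eq:Hlow}
\cH_\F[\delta_\cS]\ge4(1-2\eta)^2\omega_D\,s(1-s).
\end{equation}
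The force beyond which \eqref{eq:Hlow} holds depends only on $\eta$ and $D$.

\emph{Step 4: coordinates adapted to the mobility.}
Now let $\hat\mu$ be any symmetric positive-definite matrix.
We use the inner product $(\bfm,{\bf n})=\bfm\cdot\hat\mu\cdot{\bf n}$ and its norm $\|\cdot\|$.
By Korkine-Zolotarev reduction~\cite{Korkine,Lagarias}, ${\bf Z}^D$ has a basis ${\bf b}_j$ whose Gram-Schmidt vectors ${\bf b}^*_j$, of lengths $\beta_j$, satisfy
\begin{equation}\label{eq:KZ}
{\bf b}_j={\bf b}_j^*+\sum_{i<j}c_{ji}{\bf b}_i^*,\quad|c_{ji}|\le\tfrac12,\quad\beta_{j}^2\ge\tfrac34\beta_{j-1}^2 .
\end{equation}
For diagonal $\hat\mu$ we can simply order the axes by increasing mobility, and then $\beta_j^2=\mu_j$.
The change of coordinates $x_j\to{\bf b}_j\cdot{\bf x}$ is a volume-preserving bijection of the torus.
It relabels the mode $\bfm=\sum_jn_j{\bf b}_j$ by ${\bf n}$.
We define $M_j$, $g_j$ and $\cH_\F$ in these new coordinates.

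Let ${\bf f}^{(j)}$ be the orthogonal projection of ${\bf f}$ onto the span of ${\bf b}_1,\dots,{\bf b}_j$.
Write $\|{\bf f}^{(j)}\|=\Lambda_j\F\beta_j$ and $\|{\bf b}_j-{\bf b}_j^*\|=\tau_j\beta_j$.
By \eqref{eq:Y}, $|({\bf f},{\bf b}_j)|\le\F\|{\bf b}_j\|^2$, and therefore
\begin{equation}
|({\bf f},{\bf b}_j^*)|\le\F\beta_j^2(1+\tau_j^2)+\|{\bf f}^{(j-1)}\|\tau_j\beta_j .
\end{equation}
Since $\|{\bf f}^{(j)}\|\le\|{\bf f}^{(j-1)}\|+|({\bf f},{\bf b}_j^*)|/\beta_j$, we find $\Lambda_1\le1$ and
\begin{equation}\label{eq:Lambda}
\Lambda_j\le1+\tau_j^2+(1+\tau_j)\frac{\beta_{j-1}}{\beta_j}\Lambda_{j-1}.
\end{equation}
By \eqref{eq:KZ}, $\tau_j^2\le\frac14\sum_{i<j}\beta_i^2/\beta_j^2$.
It follows that all $\Lambda_j$ are bounded by a constant $\Lambda$ that depends only on $D$.
If $n_j$ is the last nonzero entry of ${\bf n}$, then $\|\bfm\|\ge|n_j|\beta_j$, and so
\begin{equation}\label{eq:Ybound}
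Y_\bfm\le\frac{\|{\bf f}^{(j)}\|}{\|\bfm\|}=\frac{\Lambda_j\F\beta_j}{\|\bfm\|}\le\frac{\Lambda_j\F}{|n_j|}.
\end{equation}
We now fix a small $\epsilon>0$ and distinguish two cases.

\emph{Step 5: all scales are separated.}
Suppose that $\beta_{j-1}\le\epsilon\beta_j$ for every $j\ge2$.
Then $\tau_j=O(\epsilon)$, and \eqref{eq:Lambda} gives $\Lambda_j\le1+c\epsilon$, with $c$ depending only on $D$.
By \eqref{eq:Ybound}, $\cE\ge\cH_{(1+c\epsilon)\F}$.
For large $\F$, \eqref{eq:Hlow} then yields
\begin{equation}\label{eq:caseA}
\cE[\delta_\cS]\ge\frac{(1-2\eta)^2}{(1+c\epsilon)^2}\,4\omega_D\,s(1-s).
\end{equation}

\emph{Step 6: two scales are comparable.}
Suppose instead that $\beta_{p-1}>\epsilon\beta_p$ for some $p$.
For a mode whose last nonzero entry is $n_p$,
\begin{align}
\|\bfm\|^2&\ge n_p^2\beta_p^2+(n_{p-1}+c_{p,p-1}n_p)^2\beta_{p-1}^2\nonumber\\
&\ge\tfrac14\epsilon^2\beta_p^2\,(n_p^2+n_{p-1}^2).
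\end{align}
Set $\F'=2\Lambda\F/\epsilon$.
By \eqref{eq:Ybound}, $Y_\bfm\le\F'/(n_{p-1}^2+n_p^2)^{1/2}$ whenever the last nonzero entry is in position $p-1$ or $p$.
All other modes obey $Y_\bfm\le\F'/|\ell({\bf n})|$.
Hence $\cE$ is at least the sum \eqref{eq:H} at force $\F'$, with its terms $j=p-1$ and $j=p$ replaced by the average of
\begin{equation}
\tilde e[g]=\sum_{(k,l)\ne(0,0)}\Big[1-\rho\big(\F'/\sqrt{k^2+l^2}\big)\Big]|g_{kl}|^2 .
\end{equation}
Here $g$ is $M_p$ regarded as a function of $(x_{p-1},x_p)$, with mean $\theta=M_{p-2}$.

These two coordinates act like a single one.
The weight in $\tilde e$ is at least the mean of the one-dimensional weights for $k$ and for $l$.
So we may apply \eqref{eq:crude} along every line in each of the two directions, which gives
\begin{equation}
\tilde e[g]+\kappa\!\int\!g(1-g)\ge\frac{\Phi_{\F'}(\kappa)}2\sum_{i=1,2}\int\theta_i(1-\theta_i),
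\end{equation}
where $\theta_1$ and $\theta_2$ are the averages of $g$ over one variable or the other.
Their nonconstant Fourier modes are disjoint, so their variances add up to at most the variance of $g$, which is at most $\theta(1-\theta)$.
The sum on the right is therefore at least $\theta(1-\theta)$.
In other words, the pair obeys \eqref{eq:crude} with $\Phi_{\F'}$ replaced by $\Phi_{\F'}/2$.

Because $M_D(1-M_D)=0$, we can start from $\kappa=1/4$ and iterate backward, now through only $D-1$ stages.
Each stage turns a coefficient of order $\F^{-2+2^{1-n}}$ into one of order $\F^{-2+2^{-n}}$, starting at $n=0$.
Thus, for $\F\ge1$,
\begin{equation}\label{eq:caseB}
\cE[\delta_\cS]\ge c'\,\F^{-2+2^{2-D}}s(1-s),
\end{equation}
where $c'>0$ depends only on $\epsilon$ and $D$.

The coefficient in \eqref{eq:caseB} divided by $\omega_D$ diverges as $\F\to\infty$.
So \eqref{eq:caseA} holds in both cases, for every region, mobility and force direction, once $\F$ exceeds a value that depends only on $\eta$, $\epsilon$ and $D$.
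Since $\eta$ and $\epsilon$ are arbitrarily small, this and Step~1 prove \eqref{eq:main}, for diagonal and nondiagonal mobilities alike.

\section{Derivation of the bounds at arbitrary force}
We begin with \eqref{eq:upper}.
Order the axes so that $\mu_1\le\dots\le\mu_D$, and let $\psi=(D+1)/(D+3)$.
Since $1/2\le\psi<1$, every integer $t\ge0$ satisfies $t-\psi t^2\le1-\psi$, and every $t\ge2$ satisfies $t-\psi t^2\le2-4\psi$.
If the last nonzero entry of $\bfm$ is $m_j$ and $|m_j|\ge2$, then
\begin{align}
\sum_i\mu_i(|m_i|-\psi m_i^2)&\le\mu_j[(D-1)(1-\psi)+2-4\psi]\nonumber\\
&=0 .
\end{align}
Hence $Y_\bfm\le\psi\F$ whenever $|\ell(\bfm)|\ge2$.
It remains to show that these modes carry a definite share of the variance.

Let $v_j=\langle M_j(1-M_j)\rangle$, so that $v_0=s(1-s)$.
The modes with last nonzero entry in position $j$ have total weight $v_{j-1}-v_j$.
Let $q_j$ be the part of this weight with $|m_j|=1$.
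Among functions with values in $[0,1]$ and mean $\theta$, an arc has the largest first Fourier coefficient, of modulus $\sin(\pi\theta)/\pi$.
Moreover, $\sin^2(\pi\theta)\le4\theta(1-\theta)$.
Therefore $q_j\le(8/\pi^2)v_{j-1}$.

Now set $N_j=v_0-\sum_{i\le j}q_i$.
Since $q_i\le v_{i-1}-v_i$, we have $N_j\ge v_j$, and so
\begin{equation}
N_j\ge N_{j-1}-\frac8{\pi^2}v_{j-1}\ge\left(1-\frac8{\pi^2}\right)N_{j-1}.
\end{equation}
The weight on $|\ell(\bfm)|\ge2$ is thus $N_D\ge(1-8/\pi^2)^Dv_0$.
Substituting into $\cR\le\rho(\F)(v_0-N_D)+\rho(\psi\F)N_D$ gives \eqref{eq:upper}.

For \eqref{eq:lower}, we build a region almost entirely from first harmonics.
Let $M_0=1/2$ and $d_j=\min\{M_j,1-M_j\}$.
For $j<D$ choose
\begin{equation}
M_j=M_{j-1}+d_{j-1}\cos(2\pi x_j),
\end{equation}
and let $g_D$ be the indicator of an arc of length $M_{D-1}$.
Then $d_j\le d_{j-1}[1\pm\cos(2\pi x_j)]$, with a sign that depends only on the earlier coordinates.
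The square root of the bracket averages to $\gamma=2\sqrt2/\pi$, so $\langle\sqrt{d_j}\rangle\le\gamma^j/\sqrt2$.
Because $M_j(1-M_j)\le d_j\le\sqrt{d_j/2}$, we get $v_{D-1}\le\gamma^{D-1}/2$.

The variance of $M_{D-1}$ is $1/4-v_{D-1}$, and all of it lies on modes with $|\ell(\bfm)|=1$.
Hence $1/4-\cH_\F\ge\rho(\F)(1/4-\gamma^{D-1}/2)$, and \eqref{eq:trial} gives \eqref{eq:lower}.

\section{Stripes that outperform the ring}
Given a periodic function $z$, consider the deformed stripe of volume $1/2$,
\begin{equation}
\cS=\{{\bf x}:\ x_1-z(X)\in[-\tfrac14,\tfrac14]\bmod1\},
\end{equation}
where $X=x_2+\dots+x_D$.
Apart from the constant mode, $\delta_\cS$ contains only the wave vectors $(m,k,\dots,k)$ with $m$ odd.
Their weights are $P_m(k)/(\pi m)^2$, where
\begin{equation}\label{eq:P}
P_m(k)=\left|\int_0^1e^{-2\pi i[mz(X)+kX]}dX\right|^2 .
\end{equation}
By Parseval's identity, $P_m$ is a probability distribution on the integers.
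With $r$ from \eqref{eq:r} and $0<a\le r$, we choose ${\bf f}=\F(1,a/r,\dots,a/r)$.
These wave vectors then have
\begin{equation}
Y_{m,k}=\frac\F{|m|}\,|y(k/m)|,\qquad y(t)=\frac{1+at}{1+rt^2}.
\end{equation}
The flat stripe $z=0$ has $\cR=C_{\rm ring}/4$.

\emph{Zigzag stripes.}
To prove (b), we break the flat boundary into two kinds of facets, as happens to a crystal face with a nonconvex surface energy~\cite{Herring}.
Since $r>1$, we can pick a rational $a$ with $\sqrt r<a\le r$ and a positive integer $n$ for which $an$ is even.
Define $\alpha\in(\pi/4,\pi/2)$ by $\tan\alpha=a/\sqrt r$, and set
\begin{equation}
\phi=\alpha-\frac\pi4,\qquad t_1=\frac{\tan\phi}{\sqrt r},\qquad t_2=-\frac{\cot\phi}{\sqrt r}.
\end{equation}
Let $z$ be continuous with period $1/n$.
It has slope $-t_1$ on an interval making up a fraction $\cos^2\phi$ of each period, and slope $-t_2$ on the rest, so its mean slope is zero.
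Direct substitution gives $1/|y(t_1)|=\sqrt2\cos\alpha/\cos\phi$ and $1/|y(t_2)|=\sqrt2\cos\alpha/\sin\phi$.
Therefore
\begin{equation}\label{eq:facets}
\frac{\cos^2\phi}{|y(t_1)|}+\frac{\sin^2\phi}{|y(t_2)|}=\sin2\alpha<1 .
\end{equation}
We will show that this is the limit of $\F\cE$.

Write ${\bf E}_m$ for the average over $t=k/m$ with weights $P_m(k)$.
Then
\begin{equation}\label{eq:Riemann}
\F\cE=\frac1\F\sum_{m\ {\rm odd}}{\bf E}_m\left[\frac4{4\pi^2(m/\F)^2+y(t)^2}\right].
\end{equation}
We need two facts about these averages.
First, as $|m|\to\infty$,
\begin{align}
{\bf E}_m[e^{2\pi i\sigma t}]&=\int_0^1e^{-2\pi im[z(X+\sigma/m)-z(X)]}dX\nonumber\\
&\to\int_0^1e^{-2\pi i\sigma z'(X)}dX .
\end{align}
So $t$ converges in distribution to the values $t_1$ and $t_2$, with probabilities $\cos^2\phi$ and $\sin^2\phi$.

Second, ${\bf E}_m[y^{-2}]$ is bounded uniformly in $m$.
In what follows, $c$ denotes constants independent of $m$, $k$ and $\F$.
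The weight $P_m(k)$ vanishes unless $k$ is a multiple of $n$, and integrating \eqref{eq:P} over the two facets gives
\begin{equation}
P_m(k)\le\frac c{m^2(t-t_1)^2(t-t_2)^2}.
\end{equation}
The only zero of $y$ is $t=-1/a$, which differs from $t_1$ and $t_2$.
In a small neighborhood of it, $P_m(k)\,y^{-2}\le c/(m+ak)^2$.
The numbers $m+ak$ are distinct odd integers, so these terms have a bounded sum.
For large $|t|$ we have $P_m(k)\,y^{-2}\le c/k^2$, which is also summable.
Everywhere else $y^{-2}$ is bounded.

Now regard \eqref{eq:Riemann} as half the integral of a step function of $\xi$, with steps of width $2/\F$ centered at $\xi=m/\F$.
By the second fact, this function is at most $c\min\{1,\xi^{-2}\}$.
By the first, it converges at every $\xi\ne0$.
Since
\begin{equation}
\frac12\int_{-\infty}^\infty\frac{4\,d\xi}{4\pi^2\xi^2+y^2}=\frac1{|y|},
\end{equation}
dominated convergence and \eqref{eq:facets} give $\F\cE\to\sin2\alpha<1$.
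The conjecture would require $\F\cE\ge\tanh(\F/4)$, which tends to one.
This proves (b).
For isotropic mobility in $D=3$, we take $a=r=2$ and obtain $\sin2\alpha=2\sqrt2/3$.

\emph{Wavy stripes.}
To prove (c), take $a=r$ and $z=A\cos(2\pi kX)$, with $k$ a positive integer.
Then $P_m(lk)=J_l(2\pi mA)^2$, where $J_l$ is a Bessel function.
We keep only the terms $l=0,\pm1$ in $\cR$ and use $J_0(x)^2\ge1-x^2/2$, $J_1(x)^2\sim x^2/4$ and $Y_{m,-k}=Y_{-m,k}$.
Fatou's lemma gives
\begin{equation}\label{eq:wavy}
\liminf_{A\to0}\frac{\cR-C_{\rm ring}/4}{2A^2}\ge\sum_{m\ {\rm odd}}\big[\rho(Y_{m,k})-\rho(Y_{m,0})\big].
\end{equation}
The subtracted terms add up to
\begin{equation}
\frac\F4\tanh\frac\F4\le\min\left\{\frac{\F^2}{16},\frac\F4\right\}.
\end{equation}
On the other hand, $Y_{m,k}\ge\F/(2k)$ whenever $|m-k|\le k\sqrt{1+r}$.
For $r\ge120$, this range contains at least $11k$ odd integers.
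Since $16\pi^2<158$,
\begin{equation}\label{eq:count}
\sum_{m\ {\rm odd}}\rho(Y_{m,k})\ge\frac{11k\F^2}{\F^2+158k^2}.
\end{equation}
For $\F\le4$, choose $k=1$.
The right side of \eqref{eq:count} is then at least $11\F^2/174>\F^2/16$.
For $\F>4$, choose $k=\lfloor\F/4\rfloor$, so that $\xi=\F/k$ lies in $[4,8]$.
On this interval $44\xi>\xi^2+158$, so the right side of \eqref{eq:count} exceeds $\F/4$.
In both cases \eqref{eq:wavy} is positive, and any sufficiently small amplitude $A\ne0$ violates \eqref{eq:conj}.
This proves (c).

\end{document}
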